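\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacktriangleleft$}\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Emb}{Emb}

\title[Canonical polynomial partition theorems]{Canonical Polynomial Van der Waerden and Hales--Jewett Theorems in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

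\begin{document}

\begin{abstract}
We determine the unavoidable colour patterns of polynomial configurations in $\Z^t$. For every colouring of $\Z^t$, with any number of colours, there is a subspace $V\subseteq\Q^t$ with the following property. Given $p_1,\ldots,p_k\in\Z^t[x]$ vanishing at zero, one can find $a\in\Z^t$ and arbitrarily large $d\in\N$ such that $a+p_i(d)$ and $a+p_j(d)$ share a colour exactly when all coefficients of $p_i-p_j$ lie in $V$. The case $t=1$ is Gir\~ao's canonical polynomial Van der Waerden's Theorem. We deduce this result from a canonical polynomial Hales--Jewett Theorem, for which we find the exact list of patterns, and we also prove it inside every set of positive density.
\end{abstract}

\maketitle

\section{Introduction}

By Van der Waerden's Theorem \cite{vdW}, a colouring of the integers with finitely many colours has monochromatic arithmetic progressions of every length. Two classical extensions of this fact are the Gallai--Witt Theorem, on homothetic copies of finite subsets of $\Z^t$, and the Hales--Jewett Theorem \cite{HJ}, on words over a finite alphabet. Bergelson and Leibman \cite{BL96,BL99} proved polynomial versions of all three results, and Walters \cite{Walters} later gave combinatorial proofs.

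A \emph{canonical} theorem drops the bound on the number of colours and lists the colour patterns which remain unavoidable. The three linear theorems have had canonical versions since the 1980s. Erd\H{o}s and Graham \cite{EG} showed that one always finds a long progression which is monochromatic or rainbow. Deuber, Graham, Pr\"omel and Voigt \cite{DGPV} showed that in $\Z^t$ the patterns are given by the cosets of linear subspaces (see also Pr\"omel and R\"odl \cite{PR}). Pr\"omel and Voigt \cite{PV} showed that for words the patterns are given by equivalence relations on the alphabet. On the polynomial side, Gir\~ao \cite{Girao} settled the first of the three problems.

\begin{theorem}[Gir\~ao]\label{thm:girao}
Let $p_1,\ldots,p_k\in\Z[x]$ be distinct polynomials vanishing at zero. Every colouring of $\Z$ admits $a\in\Z$ and $d\in\N$ for which $a+p_1(d),\ldots,a+p_k(d)$ is monochromatic or rainbow.
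\end{theorem}

Fox, Wigderson and Zhao \cite{FWZ} then gave a short deduction of this result from the polynomial Szemer\'edi Theorem. In this paper we settle the other two problems, which to our knowledge were open. We write $G[x]$ for the polynomials with coefficients in an abelian group $G$, and $xG[x]$ for those with zero constant term.

\begin{theorem}[Canonical multidimensional polynomial Van der Waerden]\label{thm:main}
For every colouring $\Delta$ of $\Z^t$ there is a subspace $V\subseteq\Q^t$ with the following property. For all $p_1,\ldots,p_k\in x\Z^t[x]$ there are arbitrarily large $d\in\N$ such that, for some $a\in\Z^t$ and all $i,j$,
\begin{equation}\label{eq:pattern}
\Delta(a+p_i(d))=\Delta(a+p_j(d))\iff p_i-p_j\in V[x].
\end{equation}
\end{theorem}

For $t=1$ the only subspaces are $\Q$ and $\{0\}$, and we recover Theorem~\ref{thm:girao}. For linear $p_i$ we recover the theorem of \cite{DGPV}. No pattern can be omitted, since colouring by the cosets of $V$ forces \eqref{eq:pattern} for all $a$ and all large $d$. Polynomials in several variables $x_1,x_2,\ldots$ are covered too: for large $b$, the substitution $x_l=x^{b^l}$ preserves their coefficients.

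The same patterns appear inside any set of positive density. In dimension one we can moreover replace the hypothesis $p_i(0)=0$ by the weakest possible one. Polynomials in $\Z^t[x]$ are \emph{jointly intersective} if they have a common root modulo every positive integer.

\begin{theorem}[Canonical polynomial Szemer\'edi]\label{thm:density}
For every colouring $\Delta$ of a set $E\subseteq\Z^t$ of positive upper Banach density there is a subspace $V\subseteq\Q^t$ with the following property. Let $p_1,\ldots,p_k\in\Z^t[x]$, and suppose that
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $p_i(0)=0$ for every $i$, or
\item $t=1$ and the polynomials $p_i-p_1$ are jointly intersective.
\end{enumerate}
Then, for a set of $d\in\N$ of positive lower density, there is $a\in\Z^t$ such that all the points $a+p_i(d)$ lie in $E$ and \eqref{eq:pattern} holds.
\end{theorem}

The sets $E=q\Z^t$ show that joint intersectivity of the differences is necessary. We do not prove that it is sufficient for $t\geq2$. Even without colours this is an open conjecture of Bergelson, Leibman and Lesigne \cite{BLL}; see \cite{FS} for recent progress. Our proof does, however, apply to every family for which the uncoloured recurrence statement \eqref{eq:rec} holds.

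We now turn to words. Fix a finite alphabet $A$ and a degree $D\in\N$, and let $W(n)$ be the set of \emph{words} $f\colon[n]^D\to A$. An \emph{embedding} $\Psi\colon W(m)\to W(N)$ is given by non-empty \emph{blocks} $\gamma_1<\cdots<\gamma_m$ in $[N]$ and by a \emph{background}, which assigns a letter to each tuple of $[N]^D$ outside $(\gamma_1\cup\cdots\cup\gamma_m)^D$. The word $\Psi f$ equals $f(i_1,\ldots,i_D)$ on $\gamma_{i_1}\times\cdots\times\gamma_{i_D}$ and equals the background elsewhere. For $S\subseteq[m]$ we write $f|_S$ for the restriction of $f$ to $S^D$, and view it as an element of $W(|S|)$ by listing $S$ in increasing order.

\begin{theorem}[Canonical polynomial Hales--Jewett]\label{thm:cphj}
For all $A$, $D$ and $m\geq D$ there is $N\in\N$ with the following property. For every colouring $\Delta$ of $W(N)$ there are an embedding $\Psi\colon W(m)\to W(N)$ and an equivalence relation $\approx$ on $W(D)$ such that, for all $f,g\in W(m)$,
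\[
\Delta(\Psi f)=\Delta(\Psi g)\iff f|_S\approx g|_S\text{ for every }S\subseteq[m]\text{ with }|S|=D.
\]
\end{theorem}

The case $D=1$ is the theorem of Pr\"omel and Voigt. For $D\geq2$ a relation on letters is no longer enough. For instance, if $D=2$ and $A=\mathbb{F}_2$, the patterns obtained by colouring a matrix $f$ by $f+f^{\mathsf T}$, or by the matrix $(f_{uu}f_{uv})_{u,v}$, persist under every embedding. Theorem~\ref{thm:exact} identifies exactly which relations are needed.

Theorem~\ref{thm:cphj} gives a proof of Theorem~\ref{thm:main} which uses no density theorem. It also gives a canonical theorem in every abelian group, with $d$ taken from any prescribed set of finite sums. For a sequence $(y_u)_{u\in\N}$ and a finite non-empty $\gamma\subseteq\N$, put $y_\gamma\coloneqq\sum_{u\in\gamma}y_u$.

\begin{theorem}\label{thm:ip}
Let $G$ be a module over a commutative ring $R$ and let $y_1,y_2,\ldots\in R$. For every colouring $\Delta$ of $G$ there is an additive subgroup $H\subseteq xG[x]$ with the following property. For all $p_1,\ldots,p_k\in xG[x]$ there are $a\in G$ and $d=y_\gamma$ such that, for all $i,j$,
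\begin{equation}\label{eq:H}
\Delta(a+p_i(d))=\Delta(a+p_j(d))\iff p_i-p_j\in H.
\end{equation}
\end{theorem}

The extra patterns allowed here are real: once $d$ is restricted to finite sums, even the Erd\H{o}s--Graham dichotomy fails.

\begin{proposition}\label{prop:ip}
There are positive integers $y_1<y_2<\cdots$ and a colouring of $\Z$ in which no $7$-term arithmetic progression with difference of the form $y_\gamma$ is monochromatic or rainbow.
\end{proposition}

Our proof of Theorem~\ref{thm:cphj} starts, as in \cite{PV}, by making the colour pattern the same on all subspaces of a given dimension. The main new step is Lemma~\ref{lem:switch}, which then allows us to exchange parts of two words of equal colour. The proof of Theorem~\ref{thm:density} is independent of the others. It follows \cite{EG,DGPV,FWZ} in playing a density theorem against a count of repeated colours.

\section{Preliminary definitions and notation}\label{sec:not}

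We put $[n]\coloneqq\{1,\ldots,n\}$. For subsets of an ordered set, $\gamma<\gamma'$ means $\max\gamma<\min\gamma'$. A \emph{block sequence} is a sequence $\gamma_1<\gamma_2<\cdots$ of finite non-empty sets. A colouring may use any number of colours, and an $r$-colouring uses at most $r$.

Words and embeddings are defined over arbitrary finite ordered sets just as over $[n]$, and we identify $W(U)$ with $W(|U|)$. We write $\Emb(U,U')$ for the set of embeddings $W(U)\to W(U')$, the blocks being part of the data. A composition of embeddings is an embedding. The \emph{support} of a tuple is the set of its entries. For $f,g\in W(U)$ and $S\subseteq U$, the word $g[S\leftarrow f]$ agrees with $f$ on the tuples with support exactly $S$, and with $g$ on all other tuples.

A sequence $(\sim_n)_{n\leq M}$ of equivalence relations on $W(1),\ldots,W(M)$ is \emph{stable} if
\begin{enumerate}[label=$(\mathrm{C\arabic*})$]
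\item\label{C1} $f\sim_n g\iff\Phi f\sim_{n'}\Phi g$, whenever $n\leq n'\leq M$ and $\Phi\in\Emb([n],[n'])$.
\end{enumerate}
We usually omit the subscripts. Applying \ref{C1} to an embedding whose blocks are singletons, we see that for $\varnothing\neq S\subseteq U$,
\begin{equation}\label{eq:pad}
\text{if }f,g\in W(U)\text{ agree outside }S^D,\text{ then}\quad f\sim g\iff f|_S\sim g|_S.
\end{equation}
A stable sequence $\cR=(\sim_1,\ldots,\sim_D)$ of length $D$ is \emph{coherent} if also
\begin{enumerate}[label=$(\mathrm{C\arabic*})$,start=2]
\item\label{C2} $f\sim_n g$ implies $f|_S\sim_{|S|}g|_S$, whenever $n\leq D$ and $\varnothing\neq S\subseteq[n]$.
\end{enumerate}
For a coherent $\cR$, any $n\in\N$ and $f,g\in W(n)$, we write $f\sim^{\cR}g$ if $f|_S\sim_{|S|}g|_S$ for all $S\subseteq[n]$ with $1\leq|S|\leq D$.

We shall use two partition theorems. The first is normally stated with $B_1=\cdots=B_D$; the form below follows by mapping a common alphabet onto each $B_j$.

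\begin{theorem}[Polynomial Hales--Jewett \cite{BL99,Walters}]\label{thm:phj}
For all finite non-empty sets $B_1,\ldots,B_D$ and $r\in\N$ there is $n\in\N$ with the following property. For every $r$-colouring of $\prod_{j=1}^DB_j^{[n]^j}$ there are a point $(b_1,\ldots,b_D)$ and a non-empty $\gamma\subseteq[n]$ such that all points $(b'_1,\ldots,b'_D)$, in which each $b'_j$ is constant on $\gamma^j$ and equals $b_j$ elsewhere, have the same colour.
\end{theorem}

\begin{theorem}[Milliken--Taylor \cite{Milliken,Taylor}, finite form]\label{thm:mt}
For all $k\leq m$ and $r$ there is $M\in\N$ with the following property. For every $r$-colouring of the block sequences of length $k$ in $[M]$ there is a block sequence $\gamma_1<\cdots<\gamma_m$ in $[M]$ such that all block sequences of length $k$ whose members are unions of sets $\gamma_i$ have the same colour.
\end{theorem}

A \emph{cube} of side $n$ is a translate of $[n]^t$. A set $E\subseteq\Z^t$ has \emph{positive upper Banach density} if it contains a fixed positive proportion of arbitrarily large cubes. We call $p_1,\ldots,p_k\in\Z^t[x]$ a \emph{recurrent} family if
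\begin{equation}\label{eq:rec}
\liminf_{N\to\infty}\frac1N\sum_{d=1}^N\mu\Big(\bigcap_{i=1}^kT^{-p_i(d)}B\Big)>0
\end{equation}
for every action $(T^v)_{v\in\Z^t}$ preserving a probability measure $\mu$ and every set $B$ with $\mu(B)>0$. This property depends only on the differences $p_i-p_1$.

\begin{theorem}[Bergelson--Leibman \cite{BL96}; Bergelson--Leibman--Lesigne \cite{BLL}]\label{thm:rec}
A family $p_1,\ldots,p_k\in\Z^t[x]$ is recurrent if all $p_i$ vanish at zero, and also if $t=1$ and the polynomials $p_i-p_1$ are jointly intersective.
\end{theorem}

\section{Proof of the canonical polynomial Hales--Jewett Theorem}\label{sec:hj}

Throughout this section $A$ and $D$ are fixed. We prove the following sharper statement.

\begin{theorem}\label{thm:exact}
Let $m\geq D$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item\label{it:a} There is $N$ such that, for every colouring $\Delta$ of $W(N)$, there are $\Psi\in\Emb([m],[N])$ and a coherent $\cR$ satisfying $\Delta(\Psi f)=\Delta(\Psi g)\iff f\sim^{\cR}g$ for all $f,g\in W(m)$.
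\item\label{it:b} For every coherent $\cR$ and every embedding $\Phi$, we have $f\sim^{\cR}g\iff\Phi f\sim^{\cR}\Phi g$. Distinct coherent sequences give distinct relations on $W(m)$.
\end{enumerate}
\end{theorem}

By \ref{C2}, part \ref{it:a} implies Theorem~\ref{thm:cphj}, with $\sim_D$ as the relation $\approx$. By part \ref{it:b}, colouring $W(N)$ by the classes of $\sim^{\cR}$ produces the pattern $\sim^{\cR}$ under every embedding. So the necessary patterns correspond bijectively to the coherent sequences.

Our first goal is Lemma~\ref{lem:gr}, a Ramsey theorem for embeddings. Results of this kind are due to McCutcheon \cite{McC} and Shelah \cite{Shelah}, and we claim no novelty for it. We include a proof of the exact form we need, which treats one interval at a time in Shelah's manner.

\begin{lemma}\label{lem:rel}
For all $s,r\in\N$ there is $n=n(s,r)$ with the following property. Let $U$ be an ordered set of size $s$, and obtain $U^+$ by replacing some $i\in U$ by an interval $I$ of $n$ new elements. For every $r$-colouring $c$ of $W(U^+)$ there is $\Theta\in\Emb(U,U^+)$, in which the block of each $j\neq i$ is $\{j\}$, such that $c(\Theta f)$ depends only on $f|_{U\setminus\{i\}}$.
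\end{lemma}

\begin{proof}
Let $T_j$ be the set of tuples in $U^D$ with exactly $j$ entries equal to $i$, and put $B_j\coloneqq A^{T_j}$. A tuple in $(U^+)^D$ with exactly $j$ entries in $I$ is described by an element of $T_j$ together with the list of those entries. This identifies $W(U^+)$ with
\[
W(U\setminus\{i\})\times\prod_{j=1}^DB_j^{I^j}.
\]
Colour each point $b$ of the second factor by the function $c(\cdot,b)$. Neither the number of such functions nor the sets $B_j$ depend on $n$. So, for a suitable $n$, Theorem~\ref{thm:phj} gives a set $\gamma\subseteq I$ and a point $(b_1,\ldots,b_D)$. Take $\gamma$ as the block of $i$. The background must be defined on the tuples meeting $I\setminus\gamma$, and we read it from $(b_1,\ldots,b_D)$. For every $f$, the first component of $\Theta f$ is $f|_{U\setminus\{i\}}$ and the second lies in the monochromatic set of Theorem~\ref{thm:phj}.
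\end{proof}

\begin{lemma}\label{lem:gr}
For all $k\leq m$ and $r$ there is $N$ such that, for every $r$-colouring $c$ of $\Emb([k],[N])$, there is $\Psi\in\Emb([m],[N])$ for which $c(\Psi\Phi)$ is the same for all $\Phi\in\Emb([k],[m])$.
\end{lemma}

\begin{proof}
For a block sequence $\beta$ of length $k$ in $U$ and a word $f\in W(U)$, let $\langle\beta,f\rangle$ be the embedding with blocks $\beta$ whose background is read from $f$. For $\Theta\in\Emb(U,U')$ we have
\begin{equation}\label{eq:comp}
\Theta\langle\beta,f\rangle=\langle\Theta\beta,\Theta f\rangle,
\end{equation}
where $\Theta\beta$ arises from $\beta$ by replacing each element of $U$ by its block. Say that a colouring of $\Emb([k],U)$ \emph{ignores} $i\in U$ if, for each $\beta$ avoiding $i$, the colour of $\langle\beta,f\rangle$ depends only on $f|_{U\setminus\{i\}}$.

Take $M$ from Theorem~\ref{thm:mt} and let $U_0\coloneqq[M]$. For $i=1,\ldots,M$, obtain $U_i$ from $U_{i-1}$ by replacing $i$ by an interval of $n(s,r^{(k+1)^s})$ new elements, where $s=|U_{i-1}|$. Put $N\coloneqq|U_M|$ and $c_M\coloneqq c$.

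Suppose that $c_i$ is an $r$-colouring of $\Emb([k],U_i)$ which ignores $i+1,\ldots,M$. Colour each $f\in W(U_i)$ by the list of all values $c_i(\langle\beta,f\rangle)$ with $\beta$ a block sequence in $U_{i-1}\setminus\{i\}$. This list has at most $(k+1)^{|U_{i-1}|}$ entries, so Lemma~\ref{lem:rel} gives an embedding $\Theta_i\in\Emb(U_{i-1},U_i)$. Put $c_{i-1}(\Phi)\coloneqq c_i(\Theta_i\Phi)$. If $\beta$ avoids $i$ then $\Theta_i\beta=\beta$, so $c_{i-1}$ ignores $i$ by \eqref{eq:comp}. It also ignores each $j\in\{i+1,\ldots,M\}$. Indeed, if $\beta$ avoids $j$ then so does $\Theta_i\beta$, and if $f,f'$ differ only on tuples containing $j$ then so do $\Theta_if,\Theta_if'$.

After $M$ steps we reach a colouring $c_0$ of $\Emb([k],[M])$ which ignores every element. Each tuple on which the background of $\Phi$ is defined contains an element outside the blocks. Changing the background at one such element at a time, we see that $c_0(\Phi)$ depends only on the blocks of $\Phi$. Let $\Theta_0\in\Emb([m],[M])$ have the blocks given by Theorem~\ref{thm:mt} and any background. Then $\Psi\coloneqq\Theta_M\cdots\Theta_1\Theta_0$ is as required.
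\end{proof}

The next lemma is the heart of the proof. For $D=1$ it comes down to the device of duplicating a coordinate, familiar from the canonical Hales--Jewett Theorem \cite{PV}. For $D\geq2$, duplication creates new discrepancies on larger supports, and we remove them by a downward induction.

\begin{lemma}\label{lem:switch}
Let $(\sim_n)_{n\leq M}$ be stable and let $|U|+\binom{D+1}2\leq M$. If $f,g\in W(U)$ and $f\sim g$, then $g[S\leftarrow f]\sim g$ for every $S\subseteq U$.
\end{lemma}

\begin{proof}
There is nothing to prove unless $1\leq|S|\leq D$. We use downward induction on $s\coloneqq|S|$, under the weaker assumption that $|U|+s+(s+1)+\cdots+D\leq M$.

To \emph{clone} $i\in U$ is to insert a new element $i'$ immediately after $i$ and to apply the embedding in which $i$ has block $\{i,i'\}$ and every other $j$ has block $\{j\}$.

\begin{claim}\label{cl:clone}
Let $f\sim g$ be words over a set $U$ with $|U|<M$, and let $\tilde f,\tilde g$ be obtained by cloning $i$. Let $h$ agree with $\tilde f$ on the tuples containing $i'$ and with $\tilde g$ elsewhere. Then $h\sim\tilde g$.
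\end{claim}

\begin{claimproof}
The words $\tilde f$ and $h$ agree outside $U^D$, and their restrictions to $U$ are $f$ and $g$. So $h\sim\tilde f$ by \eqref{eq:pad}. Also $\tilde f\sim\tilde g$ by \ref{C1}.
\end{claimproof}

Apply Claim~\ref{cl:clone} to the elements of $S$ in turn, each time replacing the current pair by the new pair $(h,\tilde g)$. Put $S'\coloneqq\{i':i\in S\}$, and now let $\tilde f,\tilde g\in W(U\cup S')$ denote the words obtained from the original $f,g$ by cloning every element of $S$. We arrive at a word $h\sim\tilde g$ which agrees with $\tilde f$ on the tuples whose support contains $S'$, and with $\tilde g$ elsewhere.

Suppose that $S'\subsetneq T\subseteq U\cup S'$ and $|T|\leq D$; there is no such $T$ when $s=D$. Since $|T|>s$ and $|U\cup S'|=|U|+s$, the induction hypothesis gives $h[T\leftarrow\tilde g]\sim h\sim\tilde g$. Replace $h$ by $h[T\leftarrow\tilde g]$, and repeat this for every such $T$. The outcome is
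\[
\tilde g[S'\leftarrow\tilde f]\sim\tilde g.
\]
These two words agree outside $(S')^D$, so their restrictions to $S'$ are equivalent by \eqref{eq:pad}. Under the increasing bijection $S'\to S$, those restrictions are $g[S\leftarrow f]|_S$ and $g|_S$. As $g[S\leftarrow f]$ and $g$ agree outside $S^D$, a second use of \eqref{eq:pad} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\ref{it:a} Let $M\coloneqq m+\binom{D+1}2$. For $k\leq M$, colour $\Phi\in\Emb([k],[N])$ by the equivalence relation $\Delta(\Phi f)=\Delta(\Phi g)$ on $W(k)$. The number of colours is bounded independently of $N$ and $\Delta$. The conclusion of Lemma~\ref{lem:gr} survives composing $\Psi$ with a further embedding, so for a suitable $N$ we may apply the lemma once for each $k$. We obtain $\Psi_0\in\Emb([M],[N])$ and relations $\sim_1,\ldots,\sim_M$ such that
\[
f\sim_kg\iff\Delta(\Psi_0\Phi f)=\Delta(\Psi_0\Phi g)\qquad\text{for every }\Phi\in\Emb([k],[M]).
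\]
Since embeddings compose, this sequence is stable.

Let $n\leq m$ and $f,g\in W(n)$. Call $h$ a \emph{mixture} of $f$ and $g$ if it can be reached from $g$ by operations $h\mapsto h[S\leftarrow f]$. If $f\sim g$, then repeated use of Lemma~\ref{lem:switch} shows that every mixture is equivalent to both. For non-empty $S\subseteq[n]$, the word equal to $f$ on $S^D$ and to $g$ elsewhere is a mixture. Hence $f\sim g$ implies $f|_S\sim g|_S$, by \eqref{eq:pad}. Thus $\cR\coloneqq(\sim_1,\ldots,\sim_D)$ is coherent, and $f\sim g$ implies $f\sim^{\cR}g$.

Conversely, suppose that $f\sim^{\cR}g$. Pass from $g$ to $f$ by steps $h\mapsto h'=h[S\leftarrow f]$ with $1\leq|S|\leq D$. At each step $h|_S$ and $h'|_S$ are mixtures of the equivalent words $f|_S$ and $g|_S$, so they are equivalent. Then $h\sim h'$ by \eqref{eq:pad}, and hence $f\sim g$. We may therefore take $\Psi\coloneqq\Psi_0\Phi$ for any $\Phi\in\Emb([m],[M])$.

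\ref{it:b} Let $\Phi\in\Emb([n],[n'])$ have blocks $\gamma_i$. Given $T\subseteq[n']$ with $1\leq|T|\leq D$, put $S\coloneqq\{i:\gamma_i\cap T\neq\varnothing\}$. If $S$ is empty, then $(\Phi f)|_T$ does not depend on $f$. Otherwise $(\Phi f)|_T=\Phi'(f|_S)$, where $\Phi'\in\Emb(S,T)$ has blocks $\gamma_i\cap T$ and inherits its background from $\Phi$. In that case \ref{C1} gives
\[
(\Phi f)|_T\sim(\Phi g)|_T\iff f|_S\sim g|_S.
\]
Every $S\subseteq[n]$ with $1\leq|S|\leq D$ arises from some $T$, which proves the first assertion. It follows that the relation $\sim^{\cR}$ on $W(m)$ determines $\sim^{\cR}$ on $W(n)$ for each $n\leq D$. The latter is $\sim_n$, by \ref{C2}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:ip}}

Fix a module $G$ over a commutative ring $R$, elements $y_1,y_2,\ldots\in R$ and a colouring $\Delta$ of $G$. Let $\cG$ be the group of polynomials in $X_1,X_2,\ldots$ with coefficients in $G$ and zero constant term. The \emph{support} of a monomial is the set of indices of its variables. For $Q\in\cG$ and a finite $S\subseteq\N$, let $Q_S$ be the sum of the terms of $Q$ with support exactly $S$, and let $Q|_S$ be the sum of those with support contained in $S$. Let $\tau$ be the substitution $X_i\mapsto X_{i+1}$.

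We first translate Theorem~\ref{thm:exact} into this language.

\begin{lemma}\label{lem:limit}
There is an equivalence relation $\equiv$ on $\cG$ with the following properties.
\begin{enumerate}[label=$(\mathrm{P\arabic*})$]
\item\label{P1} For every finite $\cQ\subseteq\cG$ and $L\in\N$ there are $a\in G$ and a block sequence $\gamma_1<\gamma_2<\cdots$ with $\min\gamma_1>L$ such that, writing $\by=(y_{\gamma_1},y_{\gamma_2},\ldots)$,
\[
Q\equiv Q'\iff\Delta(a+Q(\by))=\Delta(a+Q'(\by))\qquad\text{for all }Q,Q'\in\cQ.
\]
\item\label{P2} $Q\equiv Q'$ if and only if $\tau Q\equiv\tau Q'$.
\item\label{P3} If $Q\equiv Q'$, then $Q|_S\equiv Q'|_S$ for every $S$.
\item\label{P4} If $Q\equiv Q'$, then $Q\equiv Q+(Q'-Q)_S$ for every $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an equivalence relation on $\cG$ \emph{$(\cQ,L)$-good} if it satisfies \ref{P1} for this $\cQ$ and $L$, and satisfies all instances of \ref{P2}--\ref{P4} which involve only members of $\cQ$. These relations form a closed subset of the compact space $\{0,1\}^{\cG\times\cG}$, and this subset shrinks as $\cQ$ and $L$ grow. So it is enough to find one $(\cQ,L)$-good relation for each $\cQ$ and $L$.

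Choose $m>D\geq1$ such that the members of $\cQ$ have degree at most $D$ and involve only $X_1,\ldots,X_m$. Let $B\subseteq G$ consist of $0$ and their coefficients, and put $A\coloneqq B^D$. To a word $f\in W(n)$ associate the polynomial
\[
\Pi f\coloneqq\sum_{j=1}^D\ \sum_{u_1,\ldots,u_j\in[n]}f(u_1,\ldots,u_{j-1},u_j,\ldots,u_j)_j\,X_{u_1}\cdots X_{u_j}.
\]
Here $u_j$ is repeated to fill a $D$-tuple, and the subscript $j$ selects a coordinate of a letter. Take $N$ from Theorem~\ref{thm:exact}, and colour $f\in W(N)$ by $\Delta((\Pi f)(y_{L+1},\ldots,y_{L+N}))$. We obtain an embedding $\Psi$ and a coherent $\cR$. Let $\gamma_1,\ldots,\gamma_m$ be the blocks of $\Psi$ translated by $L$, and continue this block sequence arbitrarily. For all $f\in W(m)$,
\[
(\Pi\Psi f)(y_{L+1},\ldots,y_{L+N})=a+(\Pi f)(y_{\gamma_1},\ldots,y_{\gamma_m}),
\]
where $a\in G$ is the contribution of the background.

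For $Q\in\cQ$ define $f_Q\in W(m)$ as follows. If $u_1\leq\cdots\leq u_j$, then $f_Q(u_1,\ldots,u_{j-1},u_j,\ldots,u_j)_j$ is the coefficient of $X_{u_1}\cdots X_{u_j}$ in $Q$. All remaining coordinates of all letters are zero. Declare $Q\equiv Q'$ if $f_Q\sim^{\cR}f_{Q'}$, and let every polynomial outside $\cQ$ form its own class. Since $\Pi f_Q=Q$, we have \ref{P1}.

By Theorem~\ref{thm:exact}\ref{it:b}, both \eqref{eq:pad} and Lemma~\ref{lem:switch} apply to $\sim^{\cR}$ over sets of any size. Note that each coefficient is stored at a tuple with the same support as its monomial. In \ref{P2}, the words $f_Q,f_{Q'}$ vanish outside $[m-1]^D$, the words $f_{\tau Q},f_{\tau Q'}$ vanish outside $\{2,\ldots,m\}^D$, and the corresponding restrictions coincide; so \eqref{eq:pad} applies. In \ref{P3} and \ref{P4} we may assume that $\varnothing\neq S\subseteq[m]$. The words $f_{Q|_S},f_{Q'|_S}$ vanish outside $S^D$ and restrict to $f_Q|_S\sim^{\cR}f_{Q'}|_S$, which gives \ref{P3}. Finally $f_{Q+(Q'-Q)_S}=f_Q[S\leftarrow f_{Q'}]$, so \ref{P4} follows from Lemma~\ref{lem:switch}.
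\end{proof}

Fix such a relation, and call $Q\in\cG$ \emph{neutral} if $Z+Q\equiv Z$ for every $Z\in\cG$. The neutral polynomials form a subgroup of $\cG$. By \ref{P4},
\begin{equation}\label{eq:neutral}
\text{if $Q$ is neutral, then so is $Q_S$ for every $S$.}
\end{equation}

\begin{lemma}\label{lem:separate}
Let $\cD\subseteq R[X_1,X_2,\ldots]$ be a non-empty set of polynomials with zero constant term, closed under $\tau$ and under adding two polynomials with no common variable. Consider the subgroup
\[
H\coloneqq\{p\in xG[x]:p(\delta)\text{ is neutral for every }\delta\in\cD\}.
\]
For all $p_1,\ldots,p_k\in xG[x]$ there is $\delta\in\cD$ with the following property. For every $L$ there are $a\in G$ and a block sequence $\gamma_1<\gamma_2<\cdots$ with $\min\gamma_1>L$ such that \eqref{eq:H} holds for $d=\delta(y_{\gamma_1},y_{\gamma_2},\ldots)$.
\end{lemma}

\begin{proof}
For each pair $(i,j)$ with $p_i-p_j\notin H$ there are $\delta_{ij}\in\cD$ and $Z_{ij}\in\cG$ with
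\[
Z_{ij}+p_i(\delta_{ij})\not\equiv Z_{ij}+p_j(\delta_{ij}).
\]
By \ref{P2} we may assume that the variables of $\delta_{ij}$ and $Z_{ij}$ are indexed by a set $S_{ij}$, and that these sets are pairwise disjoint. Let $\delta\coloneqq\sum\delta_{ij}\in\cD$ and $Z\coloneqq\sum Z_{ij}$. (If there is no such pair, take any $\delta\in\cD$ and $Z=0$.) Put $Q_l\coloneqq Z+p_l(\delta)$ for $l\in[k]$.

If $p_i-p_j\in H$, then $Q_i\equiv Q_j$ by the definition of $H$. If not, then $Q_l|_{S_{ij}}=Z_{ij}+p_l(\delta_{ij})$ for each $l$, and so $Q_i\not\equiv Q_j$ by \ref{P3}. Now apply \ref{P1} to $\{Q_1,\ldots,Q_k\}$ and absorb $Z(\by)$ into $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
Apply Lemma~\ref{lem:separate} with $\cD$ the set of non-empty sums of distinct variables.
\end{proof}

To turn the subgroup into a subspace, we use instead monomials with many variables.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
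Take $R=\Q$, $G=\Q^t$ and $y_u=u!$. Extend $\Delta$ to $\Q^t$ by $\Delta(a)\coloneqq\Delta(\lfloor a\rfloor)$, rounding each coordinate down. For $e\in\N$, let $V_e$ be the set of $v\in\Q^t$ such that $cvY$ is neutral for every $c\in\Q$ and every monomial $Y$ whose support has size at least $e$. Then $V_1\subseteq V_2\subseteq\cdots$ are subspaces of $\Q^t$. Fix $e$ such that $V_{e'}=V_e$ for all $e'\geq e$, and put $V\coloneqq V_e$.

Let $\cD$ consist of the non-zero polynomials with non-negative rational coefficients in which every monomial has support of size at least $e$. Define $H$ as in Lemma~\ref{lem:separate}.

\begin{claim}
$H=xV[x]$.
\end{claim}

\begin{claimproof}
If $p\in xV[x]$ and $\delta\in\cD$, then every term of $p(\delta)$ is neutral. So $xV[x]\subseteq H$. Suppose that some $p\in H$ lies outside $xV[x]$. After subtracting the terms whose coefficients lie in $V$, we may assume that its leading term is $vx^\ell$ with $v\notin V=V_{\ell e}$. There are then a rational $c>0$ and a monomial $Y$, with support $S$ of size at least $\ell e$, such that $cvY$ is not neutral. Write $Y=Y_1\cdots Y_\ell$, where the monomials $Y_i$ have disjoint supports of size at least $e$, and let
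\[
\delta\coloneqq\frac{c}{\ell!}Y_1+Y_2+\cdots+Y_\ell\in\cD.
\]
A product of at most $\ell$ of the $Y_i$ has support $S$ only if it uses each of them once. Hence $p(\delta)_S=cvY$. But $p(\delta)$ is neutral, so this contradicts \eqref{eq:neutral}.
\end{claimproof}

Given $p_1,\ldots,p_k\in x\Z^t[x]$, take $\delta$ from Lemma~\ref{lem:separate} and let $L$ grow. Each $y_{\gamma_i}$ is a positive multiple of $L!$. So $d=\delta(y_{\gamma_1},y_{\gamma_2},\ldots)$ is an integer for large $L$, and it tends to infinity with $L$. As $p_i(d)\in\Z^t$, replacing $a$ by $\lfloor a\rfloor$ changes none of the colours $\Delta(a+p_i(d))$, and \eqref{eq:pattern} follows.
\end{proof}

We end the section with the example promised in the introduction. It is inspired by a construction of Katznelson and Weiss \cite{KW} in topological dynamics. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

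\begin{proof}[Proof of Proposition~\ref{prop:ip}]
Let $y_1\coloneqq1$ and $y_n\coloneqq3\cdot1000^ny_{n-1}$. The sums $s_n\coloneqq y_1+\cdots+y_{n-1}$ satisfy $100^ns_n/y_n\leq10^{-n}$. Put
\[
F_n(a)\coloneqq100^n\Big\|\frac{a}{3y_n}\Big\|,\qquad F(a)\coloneqq\sum_{n\geq1}F_n(a),\qquad\Delta(a)\coloneqq\lfloor F(a)\rfloor.
\]
Let $a\in\Z$, $d=y_\gamma$ and $m\coloneqq\max\gamma$. Since $\|d/y_n\|\leq s_n/y_n$ for every $n$, we have $|F(b+3d)-F(b)|\leq1/9$ for all $b$. So two of the points $a,a+3d,a+6d$ share a colour.

Among the numbers $a/(3y_m)+j/3$ with $j\in\{0,1,2\}$, one is within $1/6$ of $\Z$ and another is within $1/6$ of $\Z+\frac12$. Thus $F_m(a+jy_m)-F_m(a+iy_m)\geq100^m/6$ for some $i,j\in\{0,1,2\}$. As $0\leq d-y_m\leq s_m$, replacing $y_m$ by $d$ in these two arguments changes each value by at most $10^{-m}$. The difference $|F_n(a+jd)-F_n(a+id)|$ is at most $100^n/2$ for $n<m$. For $n>m$ it is at most $10^{-n}$, because $d\leq s_n$. Altogether
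\[
F(a+jd)-F(a+id)\geq100^m\Big(\frac16-\frac1{198}\Big)-1>1,
\]
so $a+id$ and $a+jd$ have different colours.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}

By Theorem~\ref{thm:rec}, it is enough to prove the following. The use of a spectral measure together with Weyl's theorem comes from Furstenberg's proof of the Furstenberg--S\'ark\"ozy Theorem \cite{Fur}.

\begin{theorem}
For every colouring $\Delta$ of a set $E\subseteq\Z^t$ of positive upper Banach density there is a subspace $V\subseteq\Q^t$ such that the conclusion of Theorem~\ref{thm:density} holds for every recurrent family $p_1,\ldots,p_k\in\Z^t[x]$.
\end{theorem}

\begin{proof}
Call a set $S\subseteq E$ \emph{$V$-flat} if $\Delta(z)=\Delta(z')$ whenever $z,z'\in S$ and $z-z'\in V$. Call a subspace $V$ \emph{admissible} if, for some $\alpha>0$, there are arbitrarily large cubes $C$ containing a $V$-flat set of size at least $\alpha|C|$. The zero subspace is admissible. Let $V$ be admissible of largest dimension $r$, as witnessed by $\alpha$ and by sets $S_n\subseteq C_n$ with $|C_n|\to\infty$.

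Let $\Z^t$ act on $\{0,1\}^{\Z^t}$ by $(T^v\omega)(z)=\omega(z+v)$, and put $B\coloneqq\{\omega:\omega(0)=1\}$. Average the point masses at $T^a1_{S_n}$ over $a\in C_n$. After passing to a subsequence, these averages converge weakly to an invariant probability measure $\mu$. Then $\mu(B)\geq\alpha$, and for all $v_1,\ldots,v_k\in\Z^t$,
\begin{equation}\label{eq:corr}
\mu\Big(\bigcap_{i=1}^kT^{-v_i}B\Big)=\lim_{n\to\infty}\frac{|\{a\in C_n:a+v_i\in S_n\text{ for all }i\}|}{|C_n|}.
\end{equation}
Passing to a further subsequence, we may assume that
\begin{equation}\label{eq:phi}
\phi(v)\coloneqq\lim_{n\to\infty}\frac{|\{z\in S_n:z+v\in S_n,\ \Delta(z+v)=\Delta(z)\}|}{|C_n|}
\end{equation}
exists for every $v\in\Z^t$. The numerator is the sum of the autocorrelations of the colour classes of $S_n$, so $\phi$ is positive definite. By Bochner's theorem, $\phi(v)=\int e^{2\pi\mathrm{i}\,\xi\cdot v}\,d\sigma(\xi)$ for a finite positive measure $\sigma$ on $(\mathbb{R}/\Z)^t$.

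\begin{claim}\label{cl:null}
If $w\in\Z^t\setminus V$, then $\sigma(\{\xi:\xi\cdot w=0\})=0$.
\end{claim}

\begin{claimproof}
Suppose that this set has measure $\eta>0$. We show that $V'\coloneqq V+\Q w$ is admissible, contrary to the choice of $V$. Let $J\in\N$ be arbitrary and put $\ell\coloneqq2J\|w\|_\infty$. Since $\phi\geq0$,
\[
J\sum_{|j|<J}\phi(jw)\geq\sum_{j,j'\in[J]}\phi((j-j')w)=\int\Big|\sum_{j\in[J]}e^{2\pi\mathrm{i}\,j\xi\cdot w}\Big|^2d\sigma(\xi)\geq\eta J^2.
\]
Fix $n$ large in terms of $J$. Call $(z,j)$ a \emph{match} if $|j|<J$ and $z,z+jw$ are points of $S_n$ of the same colour. There are at least $\eta J|C_n|/2$ matches. The two points of a match lie together in at least $(\ell/2)^t$ cubes of side $\ell$, and at most $2|C_n|$ such cubes meet $C_n$. So some cube $C$ of side $\ell$ contains both points of at least $\beta J\ell^t$ matches, where $\beta\coloneqq\eta/2^{t+2}$. Put $S\coloneqq S_n\cap C$.

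A \emph{slice} is a non-empty intersection of $S$ with a coset of $V$. Each slice is monochromatic. The cosets of $V$ are the joint level sets of $t-r$ integer linear forms, so there are at most $K\ell^{t-r}$ slices, where $K$ depends only on $V$. Put $\varepsilon\coloneqq\beta/(4K)$. The slices of size less than $\varepsilon\ell^r$ cover at most $\beta\ell^t/4$ points, so at most $\beta J\ell^t/2$ matches have $z+jw$ in such a slice.

For each of the remaining matches $(z,j)$ in $C$, every $z'$ in the slice of $z+jw$ satisfies $\Delta(z')=\Delta(z)$ and $z'-z\in V'$. The pair $(z,z')$ determines $j$, because $w\notin V$. Hence at least $\beta\varepsilon J\ell^{t+r}/2$ ordered pairs of points of $S$ share both a colour and a coset of $V'$.

Form $S'$ by taking a largest colour class of $S\cap F$ for each coset $F$ of $V'$. This set is $V'$-flat. Each $F$ projects injectively to some $r+1$ coordinates, so $|S\cap F|\leq\ell^{r+1}$. Therefore $S\cap F$ contains at most $\ell^{r+1}|S'\cap F|$ ordered pairs of equal colour. Summing over $F$, we obtain
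\[
|S'|\geq\frac{\beta\varepsilon J\ell^{t+r}}{2\ell^{r+1}}=\frac{\beta\varepsilon}{4\|w\|_\infty}|C|.
\]
The constant does not depend on $J$, so $V'$ is admissible.
\end{claimproof}

Now let $p_1,\ldots,p_k$ be a recurrent family.

\begin{claim}\label{cl:weyl}
If $p=p_i-p_j\notin V[x]$, then $\frac1N\sum_{d=1}^N\phi(p(d))\to0$ as $N\to\infty$.
\end{claim}

\begin{claimproof}
Applying \eqref{eq:rec} to a single point of $(\Z/q\Z)^t$ shows that $p$ has a root modulo every $q$. Suppose that all non-constant coefficients of $p$ lie in $V$. For any integer linear form $\lambda$ vanishing on $V$, the polynomial $\lambda(p(x))$ is then a constant divisible by every $q$, and so is zero. This gives $p\in V[x]$, a contradiction. So some non-constant coefficient $w$ of $p$ lies outside $V$.

By Claim~\ref{cl:null}, applied to the positive multiples of $w$, the number $\xi\cdot w$ is irrational for $\sigma$-almost every $\xi$. For each such $\xi$, Weyl's equidistribution theorem gives $\frac1N\sum_{d=1}^Ne^{2\pi\mathrm{i}\,\xi\cdot p(d)}\to0$. The claim follows by dominated convergence.
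\end{claimproof}

Finally, put
\[
\rho(d)\coloneqq\mu\Big(\bigcap_{i=1}^kT^{-p_i(d)}B\Big)-\sum_{i,j\,:\,p_i-p_j\notin V[x]}\phi(p_i(d)-p_j(d)).
\]
By \eqref{eq:rec} and Claim~\ref{cl:weyl}, we have $\liminf_N\frac1N\sum_{d=1}^N\rho(d)>0$. As $\rho\leq1$, the set of $d$ with $\rho(d)>0$ has positive lower density. Fix such a $d$. By \eqref{eq:corr} and \eqref{eq:phi}, for large $n$ there is $a$ such that all the points $a+p_i(d)$ lie in $S_n$, and $\Delta(a+p_i(d))\neq\Delta(a+p_j(d))$ whenever $p_i-p_j\notin V[x]$. When $p_i-p_j\in V[x]$ the two colours are equal, because $S_n$ is $V$-flat. This is \eqref{eq:pattern}.
\end{proof}

\end{document}
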